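\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\xs}{x^{\star}}
\newcommand{\hg}{\widehat g}
\newcommand{\hb}{\widehat b}
\newcommand{\hx}{\widehat x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Rate-optimal estimation of extreme expectiles\\ for short-tailed data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daouia, Padoan and Stupfler proved limit theorems for three estimators of extreme expectiles of a distribution with negative extreme value index. We show that all three rates can be too slow by a power of the sample size, and we determine the best possible rate. It is given by one formula, valid for every negative index and every level in $[3/4,1)$. An explicit estimator attains this rate for weakly dependent data, and a matching minimax lower bound holds already for independent data. We also obtain limit distributions free of the expectile-specific bias terms of the existing theory, and a data-driven estimator that is optimal up to a logarithmic factor.
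\end{abstract}

\section{Introduction}

The expectile of level $\tau\in(0,1)$ of an integrable random variable $X$ was defined by \citet{NP87} as
\[
\xi_\tau=\operatorname*{arg\,min}_{\theta\in\mathbb R}\E[\eta_\tau(X-\theta)-\eta_\tau(X)],\qquad \eta_\tau(x)=|\tau-\ind\{x\le0\}|\,x^2 .
\]
For $\tau\ge1/2$ it is a risk measure that is both coherent and elicitable \citep{BKMR14,Z16}, which has prompted much work on its estimation when $\tau=1-p$ is close to 1. Most of this work concerns heavy tails; see \citet{DGS18} for independent data and \citet{DPS23} for time series.

Short tails, for which the extreme value index $\gamma$ is negative and the right endpoint $\xs$ is finite, were studied at the population level by \citet{MNH15}. The estimation theory is due to \citet{DPS24}, henceforth DPS. Statement numbers and comparisons below refer to the arXiv version of that paper. Their Theorem~1 treats the empirical expectile, or least asymmetrically weighted squares (LAWS) estimator. Their Theorems~2 and~3 treat two extrapolated estimators built on an asymptotic expansion of $\xi_\tau$. The error of this expansion restricts the number of order statistics in Theorem~2, and leaves a remainder in Theorem~3 that can exceed the stochastic terms. The Expected Shortfall has since been treated in all domains of attraction by \citet{DSU25}. To our knowledge, no faster rates and no lower bounds are available for short-tailed expectiles.

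This paper finds the minimax rate for $\xi_{1-p}$, including its logarithmic factors, for all $\gamma<0$ and all $p\in(0,1/4]$. As an example, take $p=1/n$ and a Generalized Extreme Value (GEV) distribution with $\gamma=-1/10$. The best error bound given by the three theorems of DPS is $n^{-2/11}$, whereas the optimal rate is $n^{-11/30}$. For $\gamma=-1$, the rate improves from $n^{-3/4}$ to $n^{-5/6}\log n$. The LAWS estimator turns out to be rate-optimal above an explicit threshold for $p$, and suboptimal well below it.

Several ingredients come from earlier work. \citet[Appendix~B.2]{NZ17} proposed to solve the expectile equation under a fitted Generalized Pareto (GP) tail, and to revert to the empirical expectile below the threshold. We use this scheme, but replace the endpoint of the GP fit by a weighted estimator, which is needed for optimality when $\gamma\le-1/2$. The change of regime at $\gamma=-1/2$ is classical in endpoint estimation \citep{W72,H82,WPQX19}, as is the use of linear combinations of order statistics \citep{CM89}. Of the two perturbations in our lower bound, one is that of \citet{HW84}, in the form used by \citet{N14} for extreme quantiles of heavy-tailed distributions. The other adapts the Hellinger calculation for shifted singular densities of \citet{IH81}.

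Section~\ref{sec:main} gives the model, the estimator and the theorems. Section~\ref{sec:comp} compares the rates with those of DPS. All proofs are in Appendix~\ref{app}.

\section{Main results}\label{sec:main}

\subsection{Connection between extreme expectiles and the endpoint}

Let $X$ have distribution function $F=1-\overline F$, quantiles $q_\tau$ and finite right endpoint $\xs$. Put $Y=\xs-X$ and $G(u)=\xs-q_{1-u}$, so that $Y$ is distributed as $G(V)$ for $V$ uniform on $(0,1)$. We write $g=-\gamma>0$ throughout. Fix $0<g_-<g_+<\infty$, $L\ge2$, and a continuous increasing function $\omega:(0,1]\to(0,\infty)$ that is regularly varying at 0 with index $r>0$.

\medskip\noindent
Condition $\mathcal T$\quad One has $\E(Y)\le L$, and there are $g\in[g_-,g_+]$ and $c\in[1/L,L]$ such that
\[
\left|\frac{G(u)}{cu^g}-1\right|\le\omega(u)\quad\text{for }0<u\le1/2 .
\]

\noindent
Let $\mathcal F$ be the class of such distributions. DPS work instead with $U(s)=q_{1-1/s}$ and the following condition.

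\medskip\noindent
Condition $\mathcal C_2(\gamma,a,\rho,A)$\quad For a positive function $a$, a function $A$ of constant sign tending to 0, and all $z>0$,
\[
\lim_{s\to\infty}\frac1{A(s)}\left(\frac{U(sz)-U(s)}{a(s)}-\frac{z^\gamma-1}{\gamma}\right)=\int_1^zv^{\gamma-1}\int_1^vu^{\rho-1}\dd u\dd v .
\]

\noindent
Their Theorems~2 and~3 assume $\gamma<0$ and $\rho<0$. In that case $|A|$ is regularly varying with index $\rho$ and, for some $c>0$,
\begin{equation}\label{eq:C2}
a(s)=gcs^{-g}\{1+O(|A(s)|)\},\qquad \frac{\xs-U(s)}{a(s)}=\frac1g+\frac{A(s)(1+o(1))}{\gamma(\gamma+\rho)};
\end{equation}
see \citet[Theorems~2.3.3 and~B.2.2, Lemma~4.5.4]{dHF06}. Every such distribution with a finite mean therefore belongs to a class $\mathcal F$ with $r=-\rho$ and $\omega(u)\asymp|A(1/u)|$ near 0. Here $\asymp$ means that the ratio is bounded away from 0 and $\infty$.

Let $0<p\le1/4$ and $\lambda=p/(1-2p)$. The first-order condition for $\xi_{1-p}$ is
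\begin{equation}\label{eq:foc}
\E(X-\xi_{1-p})_+=\lambda\,(\xi_{1-p}-\E(X)).
\end{equation}
Equivalently, the gap $d=\xs-\xi_{1-p}$ is the unique root of
\begin{equation}\label{eq:gap}
\phi(d)+\lambda d=\lambda D,\qquad\text{where }\phi(y)=\E(y-Y)_+\text{ and }D=\E(Y).
\end{equation}
We shall not expand this root, and only need its order of magnitude. For a fixed $F$ this order is known from \citet{MNH15} and DPS. For a sample of size $n$, set
\[
m=np^{1/(1+g)} .
\]

\begin{proposition}\label{prop:order}
Uniformly in $F\in\mathcal F$ and $p\in(0,1/4]$, one has $D\asymp1$, $d\asymp(m/n)^g$, $\phi(d)\asymp dm/n$ and $n\overline F(\xi_{1-p})\asymp m$.
\end{proposition}

Thus $m$ is the order of the expected number of observations above the target. Serial dependence is controlled through second moments only. Fix $\epsilon\in[0,1/2]$, with $\epsilon>0$ if $g_-\le1/2\le g_+$.

\medskip\noindent
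Condition $\mathcal V$\quad One has $X_t=\xs-G(V_t)$ for standard uniform variables $V_1,\dots,V_n$. The sample mean and the counts $N(s)=\#\{t\le n:nV_t\le s\}$ satisfy
\[
\Var(\overline X_n)\le L/n,\qquad \Cov(N(s),N(s'))\le L\sqrt{ss'}\,(s/s')^{\epsilon}\quad\text{for }0<s\le s'\le n .
\]

\noindent
Let $\mathcal P_n$ be the set of laws of $(X_1,\dots,X_n)$ satisfying $\mathcal T$ and $\mathcal V$. Independent data with $\Var(X)\le L$ satisfy $\mathcal V$. The next result covers time series with strong mixing coefficients $\alpha(l)$.

\begin{proposition}\label{prop:mix}
Let $(X_t)$ be strictly stationary, with continuous $F$ and absolutely summable autocovariances. Suppose that, for some $u_*>0$ and all $t\ge1$ and $u,w\le u_*$,
\begin{equation}\label{eq:D}
\PP(\overline F(X_1)\le u,\ \overline F(X_{t+1})\le w)\le\rho_t\sqrt{uw}+K_0uw .
\end{equation}
If $\epsilon<1/2$, $\sum_t\rho_t^{1-2\epsilon}<\infty$ and $\alpha(l)=O(l^{-2/(1-2\epsilon)})$, then $\mathcal V$ holds for some $L$ and all $n$.
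\end{proposition}

\begin{remark}[On the dependence condition]
Inequality \eqref{eq:D}, with summable $\rho_t$, is the second half of Condition~$\mathcal D$ in DPS. Their Theorem~1(i) also assumes $\E|X|^{2+\delta}<\infty$ and $\sum_l l^{2/\delta}\alpha(l)<\infty$, which make the autocovariances summable \citep{R93}. When $\delta\le2$, these assumptions give $\mathcal V$ with $\epsilon=0$, and this suffices for any $\gamma\ne-1/2$. Geometric decay of $\alpha(l)$ and $\rho_t$ gives $\epsilon>0$. No tail copulas or block sequences are needed.
\end{remark}

\subsection{Estimation at the optimal rate}

Let $X_{(1)}\ge\dots\ge X_{(n)}$ be the order statistics, let $k\le n/4$, and put $b=c(k/n)^g$. We estimate $g$ and $b$ as in \citet{P75}:
\begin{equation}\label{eq:pick}
\hg=\log_2\frac{X_{(2k)}-X_{(4k)}}{X_{(k)}-X_{(2k)}},\qquad \hb=\frac{X_{(k)}-X_{(2k)}}{2^{\hg}-1}.
\end{equation}
Each quantity $X_{(j)}+\hb(j/k)^{\hg}$ estimates $\xs$, and the variance of $X_{(j)}$ is roughly proportional to $j^{2g-1}$. Weighting each dyadic block of indices by its inverse variance leads to
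\begin{equation}\label{eq:xhat}
\hx=\sum_{j=1}^kj^{-2\hg}\left\{X_{(j)}+\hb\,(j/k)^{\hg}\right\}\Big/\sum_{j=1}^kj^{-2\hg}.
\end{equation}
If $G(u)$ were exactly $cu^g$, the function $\phi$ would be
\[
\phi_{g,b}(y)=\frac kn\,\frac g{1+g}\,y\left(\frac yb\right)^{1/g}.
\]
Given any endpoint estimator $\overline x$, we therefore define
\begin{equation}\label{eq:root}
\widetilde\xi_{1-p}(\overline x)=\overline x-\widetilde d,\qquad\text{where $\widetilde d>0$ solves }\ \phi_{\hg,\hb}(\widetilde d)+\lambda\widetilde d=\lambda(\overline x-\overline X_n).
\end{equation}
The root exists and is unique when $\hg>0$, $\hb>0$ and $\overline x>\overline X_n$. Let $\widehat\xi_{1-p}$ be the LAWS estimator, that is, the expectile of the empirical distribution. Our estimator is
\[
\check\xi_{1-p}=\begin{cases}\widetilde\xi_{1-p}(\hx)&\text{if $\widehat\xi_{1-p}>X_{(k)}$ and $\widetilde\xi_{1-p}(\hx)$ is defined},\\ \widehat\xi_{1-p}&\text{otherwise.}\end{cases}
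\]
With $K=\max(k,m)$ and $Z(K)=\sum_{1\le j\le K}j^{-2g}$, define the rate
\begin{equation}\label{eq:rate}
v_{n,k}(p,g)=\frac{n^{-g}}{\sqrt{Z(K)}}+\left(\frac mn\right)^g\frac{1+\log(K/m)}{\sqrt K}.
\end{equation}

\begin{theorem}\label{thm:upper}
Let $k=k_n\to\infty$ with $\sqrt k\,\omega(k/n)=O(1)$. Then
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\ \sup_{0<p\le1/4}\ \sup_{\PP\in\mathcal P_n}\PP\left(|\check\xi_{1-p}-\xi_{1-p}|>Mv_{n,k}(p,g)\right)=0,
\]
where $g$ and $\xi_{1-p}$ are those of the marginal distribution of $\PP$.
\end{theorem}

The only restriction on $k$ is the usual bias condition for estimating $\gamma$, and nothing links $p$ to $n$. The next theorem shows that the rate cannot be improved.

\begin{theorem}\label{thm:lower}
Let $g\in[g_-,g_+)$, and let $k/n\to0$ with $\liminf\sqrt k\,\omega(k/n)>0$. There is $\kappa>0$ with the following property. For all large $n$, every $p\in(0,1/4]$ and every estimator $T_n$, there is $F\in\mathcal F$ with index $g_F\in[g,g+k^{-1/2}]$ whose i.i.d.\ sample has its law in $\mathcal P_n$ and satisfies
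\[
\PP_F\left(|T_n-\xi_{1-p}(F)|\ge\kappa\,v_{n,k}(p,g_F)\right)\ge\kappa .
\]
\end{theorem}

Call $(k_n)$ \emph{balanced} if $\sqrt{k_n}\,\omega(k_n/n)\asymp1$ and $k_n/n\to0$. For $\omega(u)\asymp u^r$ this means $k_n\asymp n^{2r/(1+2r)}$. Both theorems apply to a balanced sequence, for which \eqref{eq:rate} is therefore the minimax rate.

\begin{remark}[The regimes]
For fixed $g$,
\[
v_{n,k}(p,g)\asymp\begin{cases}
n^{-g}m^{g-1/2}&\text{if }m\ge k,\\
n^{-g}k^{g-1/2}&\text{if }m\le k,\ g<1/2,\\
(n\log k)^{-1/2}+(m/n)^{1/2}k^{-1/2}\{1+\log(k/m)\}&\text{if }m\le k,\ g=1/2,\\
n^{-g}+(m/n)^gk^{-1/2}\{1+\log(k/m)\}&\text{if }m\le k,\ g>1/2.
\end{cases}
\]
Letting $p\downarrow0$ recovers the classical endpoint rates. When $g\ge1/2$, there is a range of levels at which the gap $d$ is harder to estimate than the endpoint.
\end{remark}

\subsection{Asymptotic distribution}

We now fix $F$ and allow general estimators of the tail parameters. As in Theorem~3 of DPS, suppose that
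\begin{equation}\label{eq:pilot}
\sqrt k\left(\widehat\gamma-\gamma,\ \frac{\widehat a}{a(n/k)}-1,\ \frac{X_{(k+1)}-U(n/k)}{a(n/k)}\right)\tod(\Gamma,\Lambda,B).
\end{equation}
In this subsection, \eqref{eq:pick} is replaced by $\hg=-\widehat\gamma$ and $\hb=\widehat a/\hg$.

\begin{theorem}\label{thm:clt}
Assume $\E|X|<\infty$ and $\mathcal C_2(\gamma,a,\rho,A)$ with $\gamma,\rho<0$. Let $k\to\infty$, $k/n\to0$ and $\sqrt kA(n/k)\to\lambda_0\in\mathbb R$. Assume \eqref{eq:pilot} and $\sqrt k(\overline X_n-\E(X))=O_\PP(1)$. Let $p=p_n>0$ satisfy $m/k\to0$, and put
\[
s_n=\frac{(\xs-\xi_{1-p})\log(k/m)}{(1-\gamma)\sqrt k}.
\]
Then, for any endpoint estimator with $\sqrt k(\overline x-\xs)=O_\PP(1)$,
\[
\widetilde\xi_{1-p}(\overline x)-\xi_{1-p}=(\overline x-\xs)-s_n\left\{\sqrt k(\widehat\gamma-\gamma)+o_\PP(1)\right\}+o_\PP(n^{\gamma}/\sqrt k).
\]
\end{theorem}

\begin{corollary}\label{cor:clt}
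Assume the conditions of Theorem~\ref{thm:clt}, and let $e_n=n^{-g}/\sqrt{Z(k)}$.

\smallskip\noindent
{\rm(i)} For the usual endpoint estimator $\overline x=X_{(k+1)}-\widehat a/\widehat\gamma$,
\[
\frac{\sqrt k}{a(n/k)}\left(\widetilde\xi_{1-p}(\overline x)-\xi_{1-p}\right)\tod B-\frac\Lambda\gamma+\frac\Gamma{\gamma^2}-\frac{\lambda_0}{\gamma(\gamma+\rho)} .
\]
{\rm(ii)} If $\mathcal V$ holds, with $\epsilon>0$ when $\gamma=-1/2$, and $s_n/e_n\to\infty$, then $(\check\xi_{1-p}-\xi_{1-p})/s_n\tod-\Gamma$.

\smallskip\noindent
{\rm(iii)} If the data are i.i.d.\ with finite variance and $s_n/e_n\to0$, then
\begin{align*}
c^{-1}\sqrt{n\log k}\,(\check\xi_{1-p}-\xi_{1-p})&\tod\mathcal N(0,1)&&\text{for }\gamma=-1/2,\\
c^{-1}n^g(\check\xi_{1-p}-\xi_{1-p})&\tod\frac{\sum_{j\ge1}j^{-2g}(j^g-E_j^g)}{\sum_{j\ge1}j^{-2g}}&&\text{for }\gamma<-1/2,
\end{align*}
where $E_1<E_2<\cdots$ are the points of a unit Poisson process on $(0,\infty)$.
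\end{corollary}

\begin{remark}[Comparison with the quantile-based estimator]
Part~(i) has the same leading term as Corollary~3 of DPS, whose condition on the exponents of $k$ and $p$ gives $m/k\to0$. Their result carries the additional remainder
\[
O\left(p^{g/(1+g)}\{p^{g/(1+g)}+|A(p^{-1/(1+g)})|\}\right),
\]
and requires $k$ and $p$ to be proportional to powers of $n$. Both the remainder and this requirement disappear here, with no added assumption. For balanced $k$, the rate in (i) is optimal when $\gamma>-1/2$. Parts (ii) and (iii) give limit laws at the optimal rate when $\gamma\le-1/2$.
\end{remark}

\subsection{Selection of the effective sample size}

A balanced sequence depends on $\omega$, which is unknown in practice. This dependence can be removed by intersecting intervals, following \citet{L90} and \citet{GN97}. Let $\mathcal K$ be the set of powers of 2 in $[(\log n)^4,n/4]$. For $k\in\mathcal K$, compute $\hg_k$ from \eqref{eq:pick} and the corresponding $\check\xi_{1-p}$. Let $J_k$ be the closed interval with this centre and radius $v_{n,k}(p,\hg_k)\log n$, with $J_k=\mathbb R$ if $\hg_k$ is undefined or not positive. Let $\widehat k$ be the largest element of $\mathcal K$ for which $\bigcap_{k\le\widehat k}J_k$ is nonempty. Define $\xi^{\rm ad}_{1-p}$ as the point of this intersection nearest to $\widehat\xi_{1-p}$.

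\begin{corollary}\label{cor:adapt}
For every model $\mathcal P_n$ as above and every balanced $(k_n)$, there is $C$ such that
\[
\sup_{0<p\le1/4}\ \sup_{\PP\in\mathcal P_n}\PP\left(|\xi^{\rm ad}_{1-p}-\xi_{1-p}|>Cv_{n,k_n}(p,g)\log n\right)\to0 .
\]
\end{corollary}

We do not claim that the factor $\log n$ is necessary.

\section{Comparison of rates}\label{sec:comp}

Theorem~1 of DPS shows that, when $m\to\infty$, the LAWS error is of exact order
\[
a(1/\overline F(\xi_{1-p}))\big/\sqrt{n\overline F(\xi_{1-p})}\asymp n^{-g}m^{g-1/2}.
\]
Let $k$ be balanced. This order is optimal when $m\ge k$. When $m\to\infty$ and $m/k\to0$, one has $Z(k)/m^{1-2g}\to\infty$ and $\sqrt{m/k}\log(k/m)\to0$, so $\check\xi_{1-p}$ converges strictly faster.

Now take $p=1/n$ and $|A(s)|\asymp s^{-r}$. Write errors as $n^{-\beta}$, ignoring logarithms, and let $n^\alpha$ be the effective sample size in the extrapolated estimators of DPS. Their three theorems give, in order,
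\begin{align*}
\beta_1&=\frac{3g}{2+2g},\\
\beta_2&=\frac g{1+g}+\frac{\alpha(1-g)}{2+2g}&&\text{for }\alpha\le\min\left(\frac{2g}{1+3g},\frac{2r}{1+2r}\right),\\
\beta_3&=\min\left(g+\frac\alpha2-\alpha g,\ \frac g{1+g}+\frac\alpha2,\ \frac{g+\min(g,r)}{1+g}\right)&&\text{for }\alpha\le\frac{2r}{1+2r}.
\end{align*}
By \eqref{eq:rate}, the optimal exponent is $\beta_1$ if $g\ge2r$. Otherwise it is
\[
\frac{g+r}{1+2r}\quad\text{if }g\le\frac12,\qquad\qquad\min\left(g,\ \frac g{1+g}+\frac r{1+2r}\right)\quad\text{if }g>\frac12 .
\]
Table~\ref{tab} gives four examples. In the Beta model, Theorem~3 of DPS already attains the optimal rate. In the GEV models, the gain is a power of $n$. These comparisons are asymptotic, and we make no claim about finite-sample performance.

\begin{table}[h]
\centering
\begin{tabular}{lcccccc}
\toprule
Model&$\gamma$&$\rho$&$\beta_1$&$\beta_2$&$\beta_3$&Optimal\\
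\midrule
GEV&$-1/10$&$-1$&$3/22$&$2/13$&$2/11$&$11/30$\\
GEV&$-1/5$&$-1$&$1/4$&$1/4$&$1/3$&$2/5$\\
GEV&$-1$&$-1$&$3/4$&$1/2$&$3/4$&$5/6$\\
Beta$(3,5/2)$&$-2/5$&$-2/5$&$3/7$&$4/11$&$4/9$&$4/9$\\
\bottomrule
\end{tabular}
\caption{Exponents of the rates for $\xi_{1-1/n}$, with $\beta_2$ and $\beta_3$ maximized over $\alpha$.}\label{tab}
\end{table}

\appendix
\section{Proofs}\label{app}

Constants in $C$, $O(\cdot)$ and $\asymp$, and the meaning of ``large $k$'', depend only on $g_\pm,L,\epsilon,\omega$ and on the constants fixed in each statement. A subscript $M$ marks further dependence on $M$.

\subsection{Preliminary results}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Choose $u_*\le1/2$ with $\omega(u_*)\le1/2$. Then $G(u)\asymp u^g$ on $(0,u_*]$ and, by monotonicity, $G(u)\ge u^g/C$ on $(0,1)$. Hence $D\asymp1$ and $\PP(Y\le y)\asymp y^{1/g}$ for $0<y\le L$. On the same range, $\phi(y)=\int_0^y\PP(Y\le w)\dd w\asymp y^{1+1/g}$.

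By \eqref{eq:gap}, $0<d<D$ and $\phi(d)\le\lambda D\le Cp$, so $d\le Cp^{g/(1+g)}$. Conversely, either $d\ge D/2$ or $\phi(d)\ge\lambda D/2$, and in both cases $d\ge p^{g/(1+g)}/C$. The claims follow, since $p^{1/(1+g)}=m/n$ and $\overline F(\xi_{1-p})=\PP(Y<d)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mix}]
The bound on $\Var(\overline X_n)$ is immediate. Take $V_t=\overline F(X_t)$ and $u\le w$, and put $h=u^{1/2+\epsilon}w^{1/2-\epsilon}\ge u$. Let $c_t$ be the covariance of $\ind\{V_1\le u\}$ and $\ind\{V_{t+1}\le w\}$, or the same with $u$ and $w$ exchanged. It suffices to show that $\sum_t(c_t)_+\le Ch$.

The mixing rate gives $\sum_t\min(\alpha(t),x)\le Cx^{1/2+\epsilon}$. If $w>u_*$, then $c_t\le\min(\alpha(t),u)$, and the sum is at most $Cu^{1/2+\epsilon}\le C'h$. If $w\le u_*$, then
\[
c_t\le\min(u,\rho_t\sqrt{uw})+\min(\alpha(t),K_0uw).
\]
The first term is at most $u^{2\epsilon}(\rho_t\sqrt{uw})^{1-2\epsilon}=\rho_t^{1-2\epsilon}h$. The second terms sum to at most $C(uw)^{1/2+\epsilon}\le Ch$.
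\end{proof}

In the lemmas below, $F\in\mathcal F$, $0<p\le1/4$, and $\sqrt k\,\omega(k/n)\le L'$ for a fixed $L'$. In particular $k/n$ is small when $k$ is large. Write $Z=Z(k)$ and $e_n=n^{-g}Z^{-1/2}$. Since $k^{1-2g}\le Z\le k$,
\begin{equation}\label{eq:en}
n^{-g}k^{-1/2}\le e_n\le(k/n)^gk^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:tail}
Fix $C_1\ge1$. For large $k$, one has $G(u)=cu^g\{1+O(k^{-1/2})\}$ for $u\le C_1k/n$, and $\phi(y)=\phi_{g,b}(y)\{1+O(k^{-1/2})\}$ for $y\le C_1b$.
\end{lemma}

\begin{proof}
Regular variation gives $\omega(C_1k/n)\le C\omega(k/n)$, and hence the first claim. Apply it with $2C_1^{1/g_-}$ in place of $C_1$ and invert. This gives $\PP(Y\le y)=(k/n)(y/b)^{1/g}\{1+O(k^{-1/2})\}$ for $y\le C_1b$. Now integrate.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\psi\ge0$ be convex on $[0,\infty)$ with $\psi(0)=0$, and let $d'$ solve $\psi(d')+\lambda d'=\lambda D'$. If $|\psi(d)/\phi(d)-1|+|D'/D-1|\le\eta\le1/2$, then $|d'/d-1|\le2\eta$.
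\end{lemma}

\begin{proof}
Let $f(y)=\psi(y)+\lambda y$. Since $f(y)/y$ is nondecreasing, $d'/d$ lies between 1 and $f(d')/f(d)$. By \eqref{eq:gap}, the latter ratio equals $(D'/D)/(1+\eta_1)$ with $|\eta_1|\le|\psi(d)/\phi(d)-1|$. It is therefore within $2\eta$ of 1.
\end{proof}

\begin{lemma}\label{lem:laws}
Under $\mathcal V$, for $1\le z\le\sqrt m/2$, one has $\PP(|\widehat\xi_{1-p}-\xi_{1-p}|>2zd/\sqrt m)\le C/z^2$.
\end{lemma}

\begin{proof}
Let $Y_t=\xs-X_t$ and $\psi(y)=n^{-1}\sum_t(y-Y_t)_+$. Then $d'=\xs-\widehat\xi_{1-p}$ solves $\psi(d')+\lambda d'=\lambda\overline Y_n$. Almost surely,
\[
\psi(d)=\frac1n\int_0^dN(n\PP(Y\le y))\dd y .
\]
So $\psi(d)$ has mean $\phi(d)$ and, by Minkowski's inequality, standard deviation at most $Cd\sqrt m/n$. By Proposition~\ref{prop:order}, both $\psi(d)/\phi(d)$ and $\overline Y_n/D$ have mean 1 and variance at most $C/m$. Apply Chebyshev's inequality and Lemma~\ref{lem:comp} with $\eta=z/\sqrt m$.
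\end{proof}

Let $T_1\le\dots\le T_n$ be the ordered values of $nV_1,\dots,nV_n$. Then $X_{(j)}=\xs-G(T_j/n)$, and $T_j\le s$ if and only if $N(s)\ge j$. Define
\[
\Omega_M=\left\{|N(s)-s|\le Ms^{0.7}\text{ for all }s\in[1,n]\right\},\qquad I=g\int_1^ks^{-g-1}(N(s)-s)\dd s .
\]

\begin{lemma}\label{lem:count}
Under $\mathcal V$:
{\rm(i)} $\PP(\Omega_M)\ge1-C/M^2$ for $M\ge14$;
{\rm(ii)} $\PP(|T_j-j|>z\sqrt j)\le C/z^2$ for $j\le n/2$ and $1\le z\le\sqrt j$;
{\rm(iii)} $\E(I^2)\le CZ$.
\end{lemma}

\begin{proof}
(i) Let $s_i=\min(i^3,n)$, and recall that $N(n)=n$. By Chebyshev's inequality, $|N(s_i)-s_i|\le(M/10)s_i^{0.7}$ for all $i$, outside an event of probability at most $100LM^{-2}\sum_ii^{-1.2}$. We have $s_{i+1}\le8s_i$ and $s_{i+1}-s_i\le7s_i^{2/3}$. Monotonicity of $N$ then gives $|N(s)-s|\le(M/2+7)s^{0.7}$ on $[1,n]$.

(ii) The event implies $N(j+z\sqrt j)<j$ or $N(j-z\sqrt j)\ge j$. Apply Chebyshev's inequality.

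(iii) We have $\E(I)=0$. Suppose first that $\epsilon>0$, and put $f(x)=\mathrm e^{(1/2-g)x}$. Substituting $s=\mathrm e^x$, $s'=\mathrm e^y$ and using $2f(x)f(y)\le f(x)^2+f(y)^2$,
\[
\E(I^2)\le Lg^2\iint_{[0,\log k]^2}f(x)f(y)\mathrm e^{-\epsilon|x-y|}\dd x\dd y\le\frac{2Lg^2}\epsilon\int_1^ks^{-2g}\dd s\le CZ .
\]
If $\epsilon=0$, then $\E(I^2)\le Lg^2(\int_1^ks^{-g-1/2}\dd s)^2$. As $g$ is then bounded away from $1/2$, this is at most $C\max(1,k^{1-2g})\le CZ$.
\end{proof}

The next lemma is the main step for the endpoint. Put $\ell_j=1+\log(k/j)$ and
\[
\Sigma=\sum_{j=1}^kj^{-2g}(j^g-T_j^g),\qquad R=\frac1{\sqrt k}\sum_{j=1}^kj^{-g}\ell_j,\qquad R'=1+\int_1^ks^{-g-0.6}\dd s .
\]
We have $k^{-1}\sum_j\ell_j^2\le\int_0^1(1-\log x)^2\dd x=5$ and $\int_1^\infty s^{-1.2}\dd s=5$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:RR}
R+R'\le C\sqrt Z .
\end{equation}

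\begin{lemma}\label{lem:end}
Suppose that $\Omega_M$ occurs and that $|\hg-g|+|\hb/b-1|\le z/\sqrt k$, where $1\le z\le k^{1/3}$. Then, uniformly as $k\to\infty$,
\[
\hx-\xs=(1+o(1))\frac{cn^{-g}}Z\{\Sigma+O_M(zR)\}\qquad\text{and}\qquad\Sigma=I+O_M(R').
\]
\end{lemma}

\begin{proof}
On $\Omega_M$ we have $N(C_Mj)\ge j$, so $T_j\le C_Mj$, for all $j\le k$. Also $z\ell_j/\sqrt k\to0$ uniformly in $j$. By the hypothesis and Lemma~\ref{lem:tail},
\begin{align*}
(j/k)^{-2\hg}&=(j/k)^{-2g}\{1+O(z\ell_j/\sqrt k)\},\\
X_{(j)}+\hb(j/k)^{\hg}-\xs&=cn^{-g}\{j^g-T_j^g+O_M(zj^g\ell_j/\sqrt k)\}.
\end{align*}
Inserting these in \eqref{eq:xhat}, and using $|j^g-T_j^g|\le C_Mj^g$, gives the first claim.

For the second claim, let $W(s)=\sum_{j\le\min(s,k)}j^{-2g}$, and set $N(s)=n$ for $s>n$. Since $j^g-T_j^g=\int_0^\infty gs^{g-1}(\ind\{T_j\le s\}-\ind\{j\le s\})\dd s$,
\[
\Sigma-I=\int_0^\infty gs^{g-1}\left[W(N(s))-W(s)-s^{-2g}(N(s)-s)\ind\{1\le s\le k\}\right]\mathrm ds .
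\]
Choose $s_0=s_0(M)\ge4$ with $Ms_0^{0.7}\le s_0/4$. We split the integral into four ranges.

The range $s\le s_0$ contributes $O_M(1)$.

If $s_0\le s\le k-Mk^{0.7}$, then $N(s)\le k$. The difference $W(N(s))-W(s)$ is a sum, with the sign of $N(s)-s$, of $|N(s)-s|+O(1)$ terms. Each term equals $s^{-2g}\{1+O_M(s^{-0.3})\}$. The square bracket is thus $O_M(s^{0.4-2g})$, and this range contributes $O_M(R')$.

If $k-Mk^{0.7}\le s\le k+2Mk^{0.7}$, the bracket is $O_M(k^{0.7-2g})$. This range contributes $O_M(k^{0.4-g})$, which is $O_M(R')$.

If $s\ge k+2Mk^{0.7}$, then $N(s)\ge k$ for large $k$, and the bracket vanishes.
\end{proof}

\begin{lemma}\label{lem:root}
Fix $C_0\ge1$, let $m\le C_0k$ and put $\ell=1+|\log(k/m)|$. Suppose that
\[
|\hg-g|+|\hb/b-1|+|\overline x-\overline X_n-D|\le z/\sqrt k,\qquad1\le z\le k^{1/3}.
\]
For large $k$, the root $\widetilde d$ in \eqref{eq:root} is defined, and the following hold.

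\noindent{\rm(i)} If $m\ge k^{-1/g}$, then $|\widetilde d/d-1|\le Cz\ell/\sqrt k$ and
\begin{equation}\label{eq:Delta}
\Delta:=\log\frac{\phi_{\hg,\hb}(d)}{\phi(d)}=\frac{\hg-g}{\hg}\log\frac km+O(z/\sqrt k).
\end{equation}
{\rm(ii)} If $m\le k^{-1/g}$, then $d+\widetilde d\le Cn^{-g}/k$.
\end{lemma}

\begin{proof}
For large $k$, the quantities $\hg$, $\hb$ and $\overline x-\overline X_n$ are positive.

(i) Proposition~\ref{prop:order} gives $\log(d/b)=g\log(m/k)+O(1)$. In particular $d\le Cb$. By Lemma~\ref{lem:tail},
\[
\Delta=\log\frac{\hg(1+g)}{g(1+\hg)}+\left(\frac1{\hg}-\frac1g\right)\log\frac db-\frac1{\hg}\log\frac{\hb}b+O(k^{-1/2}),
\]
which yields \eqref{eq:Delta}. Since $\ell\le C\log k$, we have $|\Delta|\le Cz\ell/\sqrt k\to0$. Apply Lemma~\ref{lem:comp} with $\psi=\phi_{\hg,\hb}$.

(ii) Both $d$ and $\widetilde d$ increase with $p$. At the level where $m=k^{-1/g}$, both are at most $Cn^{-g}/k$, by (i) and Proposition~\ref{prop:order}.
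\end{proof}

\begin{lemma}\label{lem:main}
Assume $\mathcal V$ and use the estimators \eqref{eq:pick}. Let $M\ge14$, let $k$ be large depending on $M$, and let $1\le z\le k^{1/4}$. There is an event of probability at least $1-C/z^2$ on whose intersection with $\Omega_M$
\[
|\hg-g|\le Cz/\sqrt k\qquad\text{and}\qquad|\check\xi_{1-p}-\xi_{1-p}|\le C_Mz\,v_{n,k}(p,g).
\]
\end{lemma}

\begin{proof}
Let $p_\pm$ be the levels at which $m=C_0^{\pm1}k$. By Proposition~\ref{prop:order}, we can fix $C_0$ so that $d\ge2b$ at $p_+$ and $d\le b/2$ at $p_-$. Consider the event on which:
\begin{itemize}
\item $|T_j-j|\le z\sqrt j$ for $j=k,2k,4k$;
\item $|I|\le z\sqrt Z$ and $|\overline X_n-\E(X)|\le z/\sqrt n$;
\item the LAWS error is at most $2zd/\sqrt m$ at the levels $p_\pm$, and also at $p$ if $m\ge k/C_0$.
\end{itemize}
Its probability is at least $1-C/z^2$, by $\mathcal V$ and Lemmas~\ref{lem:laws} and~\ref{lem:count}. We work on its intersection with $\Omega_M$.

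By Lemma~\ref{lem:tail}, $\xs-X_{(ik)}=bi^g\{1+O(z/\sqrt k)\}$ for $i=1,2,4$. Hence $|\hg-g|+|\hb/b-1|\le Cz/\sqrt k$. Lemma~\ref{lem:end} and \eqref{eq:RR} then give $|\hx-\xs|\le C_Mze_n$.

The choice of $C_0$ also gives $\widehat\xi_{1-p_+}<X_{(k)}<\widehat\xi_{1-p_-}$. Since $\widehat\xi_{1-p}$ is nonincreasing in $p$,
\begin{equation}\label{eq:switch}
\widehat\xi_{1-p}<X_{(k)}\ \text{ if }m\ge C_0k,\qquad\widehat\xi_{1-p}>X_{(k)}\ \text{ if }m\le k/C_0 .
\end{equation}
If $m\le C_0k$, then by \eqref{eq:en}, Lemma~\ref{lem:root} applies with $\overline x=\hx$ and with $C_Mz$ in place of $z$. So $\widetilde\xi_{1-p}(\hx)$ is defined and
\[
|\widetilde\xi_{1-p}(\hx)-\xi_{1-p}|\le|\hx-\xs|+|\widetilde d-d|\le C_Mz(e_n+d\ell/\sqrt k)\le C_Mz\,v_{n,k}(p,g).
\]
The last step uses \eqref{eq:en} when $k\le m\le C_0k$. If $m\ge k/C_0$, the LAWS error is at most $2zd/\sqrt m\le Cz\,v_{n,k}(p,g)$. By \eqref{eq:switch}, each of the two estimators is used only in the range where its bound holds.
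\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:main} and~\ref{lem:count}(i), for fixed $M$ and $z$ and all large $n$, the error exceeds $C_Mz\,v_{n,k}(p,g)$ with probability at most $C/z^2+C/M^2$. This bound is uniform in $p$ and $\PP$, and can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $v_{n,k}(p,g)=v'+v''$ for the two terms in \eqref{eq:rate}. Equivalently,
\[
v'=\Big\{\sum_{j\le K}(n/j)^{2g}\Big\}^{-1/2},\qquad v''=p^{g/(1+g)}\,\frac{\ell}{\sqrt K},\qquad\text{where now }\ell=1+\log(K/m).
\]
As $g$ increases, $m$ and $K\le n$ do not decrease and $K/m$ does not increase. Hence $v_{n,k}(p,\cdot)$ is nonincreasing, and it suffices to prove the bound with $v_{n,k}(p,g)$ in place of $v_{n,k}(p,g_F)$.

We describe distributions $F_i$ by their upper quantile functions $Q_i(u)=q_{1-u}$, and write $\xi^{(i)}=\xi_{1-p}(F_i)$. Let $Q_0(u)=-u^g$, so that $F_0\in\mathcal F$. Put
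\[
u_0=\overline F_0(\xi^{(0)}),\qquad u_1=\max(K/n,u_0)\le1 .
\]
Proposition~\ref{prop:order} gives $nu_0\asymp m$ and $nu_1\asymp K$. Also $\lambda\le2p\le Cu_0$. The assumption on $k$ gives $K^{-1/2}\le C\omega(u_1)$, and Potter's bounds then give
\begin{equation}\label{eq:potter}
K^{-1/2}\{1+\log(u/u_1)\}\le C\omega(u)\quad\text{for }u_1\le u\le1 .
\end{equation}

Suppose that $Q_i\ge Q_0$. By \eqref{eq:foc},
\[
\lambda\Big(\xi^{(i)}-\int_0^1Q_i\Big)\ge\int_0^{u_0}(Q_i-\xi^{(i)}),
\]
with equality for $i=0$. Subtracting gives $(u_0+\lambda)(\xi^{(i)}-\xi^{(0)})\ge\int_0^{u_0}(Q_i-Q_0)$, and so
\begin{equation}\label{eq:sep}
\xi^{(i)}-\xi^{(0)}\ge\frac1{Cu_0}\int_0^{u_0}(Q_i-Q_0).
\end{equation}
Let $H^2(F_0,F_i)=\int(\sqrt{\mathrm dF_0}-\sqrt{\mathrm dF_i})^2$, and let $\theta\in(0,1]$ be a small constant. We construct two alternatives. Both have $Q_i=Q_0$ on $(u_1,1)$.

\smallskip\noindent\emph{Perturbation of the endpoint.}
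Let $\eta=\theta v'/u_1^g$ and $Q_1(u)=-u^g+\eta(u_1^g-u^g)_+$. Since $Z(K)\ge\max(1,K^{1-2g}/2)$,
\[
\eta\le\theta K^{-g}Z(K)^{-1/2}\le\min\left(K^{-g},\theta\sqrt{2/K}\right).
\]
The endpoint of $F_1$ is $\eta u_1^g$. The corresponding function $G$ equals $(1+\eta)u^g$ for $u\le u_1$, and $u^g+\eta u_1^g$ for $u>u_1$. Its ratio to $(1+\eta)u^g$ is 1 on the first range and within $\eta$ of 1 on the second. By \eqref{eq:potter}, $F_1\in\mathcal F$ with index $g$ when $\theta$ is small. As $u_0\le u_1$, \eqref{eq:sep} gives
\[
\xi^{(1)}-\xi^{(0)}\ge\theta v'/C .
\]

The two distributions agree below $-u_1^g$, and both give mass $u_1$ to $\{X\ge-u_1^g\}$. Put $\nu=1/g$. Conditionally on this event, $-X/u_1^g$ has density $f_0(y)=\nu y^{\nu-1}$ on $(0,1)$ under $F_0$, and $f_1(y)=\nu(y+\eta)^{\nu-1}(1+\eta)^{-\nu}$ on $(-\eta,1)$ under $F_1$. The set $\{y\le K^{-g}\}$ has mass at most $2^\nu/K$ under either density. On $[K^{-g},1]$ we have $f_1/f_0=1+O(\eta/y)$. With the substitution $y=(s/K)^g$,
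\[
\int(\sqrt{f_1}-\sqrt{f_0})^2\le\frac CK+C\eta^2\int_{K^{-g}}^1y^{\nu-3}\dd y=\frac CK+Cg\eta^2K^{2g-1}\int_1^Ks^{-2g}\dd s\le\frac{C'}K .
\]
Thus $H^2(F_0,F_1)\le Cu_1/K\le C'/n$.

\smallskip\noindent\emph{Perturbation of the index.}
Let $\delta=\theta/\sqrt K$ and $Q_2(u)=-u^g\min(1,u/u_1)^\delta$. This distribution has endpoint 0, index $g+\delta$ and constant $c=u_1^{-\delta}$. For large $n$ we have $g+\delta\le g_+$, and also $1\le c\le2$ because
\[
\delta\log(1/u_1)\le C\omega(k/n)\log(n/k)\to0 .
\]
The relative error in $\mathcal T$ is 0 for $u\le u_1$, and is $1-(u_1/u)^\delta\le\delta\log(u/u_1)$ for $u>u_1$. By \eqref{eq:potter}, $F_2\in\mathcal F$ when $\theta$ is small.

The conditional densities are now $\nu y^{\nu-1}$ and $\nu'y^{\nu'-1}$ on $(0,1)$, with $\nu'=1/(g+\delta)$. Their Hellinger affinity is $2\sqrt{\nu\nu'}/(\nu+\nu')=1-O(\delta^2)$. Thus $H^2(F_0,F_2)\le Cu_1\delta^2\le C'/n$.

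For $u\in[u_0/4,u_0/2]$ we have $\log(u_1/u)\ge\log2+\log(u_1/u_0)\ge\ell/C$. Using $1-\mathrm e^{-x}\ge\min(x,1)/2$ in \eqref{eq:sep}, we obtain
\[
\xi^{(2)}-\xi^{(0)}\ge C^{-1}(m/n)^g\min(1,\theta\ell/\sqrt K).
\]
This is at least $\theta v''/C$ if $\ell\le\sqrt K$. If instead $\ell>\sqrt K$, then $K=k$ and, for large $n$,
\[
v''=n^{-g}k^{g-1/2}\ell\,\mathrm e^{g(1-\ell)}\le n^{-g}k^{-1/2}\le v'.
\]

\smallskip\noindent\emph{Conclusion.}
In all cases, some $i\in\{1,2\}$ satisfies $\xi^{(i)}-\xi^{(0)}\ge\theta v_{n,k}(p,g)/C$ and $H^2(F_0,F_i)\le C/n$. Each of the three distributions is supported in an interval of length at most 2, so its i.i.d.\ sample satisfies $\mathcal V$. The standard two-point bound \citep[see, e.g.,][]{N14} states that
\[
\max_{j\in\{0,i\}}\PP_{F_j}\left(|T_n-\xi^{(j)}|\ge\frac{\xi^{(i)}-\xi^{(0)}}2\right)\ge\frac14\left(1-\frac{H^2(F_0,F_i)}2\right)^{2n}.
\]
The right-hand side is bounded away from 0, uniformly in $p$.
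\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By \eqref{eq:C2}, $F$ belongs to a class $\mathcal F$ with $\sqrt k\,\omega(k/n)=O(1)$, and $a(n/k)=gb\{1+O(k^{-1/2})\}$. The hypothesis of Lemma~\ref{lem:root}, which does not involve $\mathcal V$, thus holds with arbitrarily high probability when $z$ is a large constant. Recall that
\[
\widetilde\xi_{1-p}(\overline x)-\xi_{1-p}=(\overline x-\xs)-(\widetilde d-d).
\]
Passing to subsequences, we may treat two cases separately.

If $m\le k^{-1/g}$, then $\widetilde d-d=O_\PP(n^{-g}/k)$ and $s_n=O(n^{-g}k^{-3/2}\log k)$. Both are negligible compared with $n^{-g}/\sqrt k$, and the claim follows.

If $m\ge k^{-1/g}$, put $y=\log(\widetilde d/d)$ and $\vartheta=\phi(d)/(\lambda D)=1-d/D$. Note that $\vartheta\to1$. Dividing the equation in \eqref{eq:root} by $\lambda D$ gives
\[
\vartheta\,\mathrm e^{\Delta+(1+1/\hg)y}+(1-\vartheta)\mathrm e^y=1+O_\PP(k^{-1/2}).
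\]
By Lemma~\ref{lem:root}(i), $y$ and $\Delta$ are $O_\PP(\log k/\sqrt k)$. A Taylor expansion therefore yields $\vartheta\Delta+(1+\vartheta/\hg)y=O_\PP(k^{-1/2})$. With \eqref{eq:Delta},
\[
\frac{\widetilde d}d-1=\frac{\vartheta}{\hg+\vartheta}\,(\widehat\gamma-\gamma)\log\frac km+O_\PP(k^{-1/2}).
\]
Since $\log(k/m)\to\infty$, this gives $\widetilde d-d=s_n\{\sqrt k(\widehat\gamma-\gamma)+o_\PP(1)\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
(i) By \eqref{eq:C2}, \eqref{eq:pilot} and the delta method, $\sqrt k(\overline x-\xs)/a(n/k)$ converges to the stated limit. The other terms in Theorem~\ref{thm:clt} are negligible, because $\sqrt k\,s_n/a(n/k)\asymp(m/k)^g\log(k/m)\to0$ and $n^{-g}/a(n/k)\asymp k^{-g}\to0$.

(ii) If $g\ne1/2$, choose $[g_-,g_+]$ so that it excludes $1/2$. The proof of \eqref{eq:switch} does not involve $\hg$ or $\hb$, so $\check\xi_{1-p}=\widetilde\xi_{1-p}(\hx)$ with probability tending to 1. Lemmas~\ref{lem:count} and~\ref{lem:end} and \eqref{eq:RR} give $\hx-\xs=O_\PP(e_n)$. Apply Theorem~\ref{thm:clt} and \eqref{eq:en}.

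(iii) As in (ii), $\check\xi_{1-p}-\xi_{1-p}=\hx-\xs+o_\PP(e_n)$. We may take the $V_t$ independent.

If $g=1/2$, then $R$ and $R'$ are bounded and $Z\sim\log k$. Moreover,
\[
I=\sum_{t=1}^n\{h(nV_t)-\E h(nV_t)\},\qquad h(s)=\left(\max(s,1)^{-1/2}-k^{-1/2}\right)_+ .
\]
Here $0\le h\le1$ and $\Var(I)=\log k+O(1)$. Lindeberg's theorem gives $I/\sqrt Z\tod\mathcal N(0,1)$, and Lemma~\ref{lem:end} concludes.

If $g>1/2$, then $R\to0$ and $Z$ converges. Jointly in $j$, the $T_j$ are distributed as $nE_j/E_{n+1}$. So $\Sigma$ is distributed as
\[
\sum_{j\le k}j^{-2g}(j^g-E_j^g)+O_\PP\Big(n^{-1/2}\sum_{j\le k}j^{-g}\Big).
\]
The last term is $O_\PP(R)$. The series converges absolutely almost surely, by the law of the iterated logarithm. Apply Lemma~\ref{lem:end}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adapt}]
A balanced sequence grows at least as fast as a positive power of $n$. For large $n$ there is therefore $k^*\in\mathcal K$ with $k_n/2\le k^*\le k_n$. For $k\le k^*$ the quantities $\sqrt k\,\omega(k/n)$ are uniformly bounded.

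Apply Lemma~\ref{lem:main} with $z=(\log n)^{2/3}$ to every $k\in\mathcal K$ with $k\le k^*$. There are $O(\log n)$ such values, and $\Omega_M$ does not depend on $k$. So all the bounds hold together with probability at least $1-C/M^2-C(\log n)^{-1/3}$.

On this event $|\hg_k-g|\le1/\log n$ for large $n$, and we claim that $v_{n,k}(p,\hg_k)\asymp v_{n,k}(p,g)$. Let $C_2$ be a large constant. If $p\ge n^{-C_2}$, every factor in \eqref{eq:rate} changes by a bounded ratio when $g$ is replaced by $\hg_k$. If $p<n^{-C_2}$, then $m\le n^{-1/g}$, and likewise for $\hg_k$. In that case the first term of \eqref{eq:rate} dominates at both indices, and it changes by a bounded ratio. This proves the claim.

Since $C_Mz=o(\log n)$, the target $\xi_{1-p}$ lies in $J_k$ for all $k\le k^*$. Hence $\widehat k\ge k^*$, and both $\xi^{\rm ad}_{1-p}$ and $\xi_{1-p}$ lie in $J_{k^*}$. This interval has length at most $Cv_{n,k_n}(p,g)\log n$, with $C$ independent of $M$. Let $n\to\infty$ and then $M\to\infty$.
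\end{proof}

\end{document}
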